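\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\NPPP}{\mathsf{NP}^{\mathsf{PP}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{The Complexity of Weighted Voting Game Design:\\ Completeness, and the Optimality of Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{power index voting game design problem}, one is given a target distribution of power over $n$ players, and must find the weighted voting game whose power index is nearest to it in Euclidean distance. De Keijzer, Klos and Zhang solve this problem in time $2^{n^2+O(n)}$ by enumerating all games, and they ask for its computational complexity. We settle this question for the normalized Banzhaf index, the raw Banzhaf index, and the Shapley-Shubik index.

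First, we show that the decision version of the problem is $\NPPP$-complete. Then, we show that an instance with $n$ players can encode an arbitrary 3-CNF formula with $\Omega(n^2/\log n)$ clauses. Hence, unless formulas with $M$ clauses can be decided in time $2^{M^{1-\Omega(1)}}$, no algorithm for the design problem runs in time $2^{n^{2-\Omega(1)}}$: the quadratic exponent of enumeration is optimal. Under the same assumption, there is no fully polynomial additive approximation scheme.

Both results come from a single construction. It produces a large family of games whose power indices lie almost exactly on a sphere around the target, with deviations that we can prescribe.
\end{abstract}

\section{Introduction}

Councils, federations and companies often take decisions by weighted voting. The influence of a member, as measured by a \emph{power index}, need not be proportional to its weight. The designer of such a body therefore faces an inverse problem: the desired distribution of power is known, and weights and a quota have to be found that come as close to it as possible.

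De Keijzer, Klos and Zhang \cite{KKZ} give an exact algorithm for this problem, which lists all weighted voting games and keeps the best one. There are $2^{(1-o(1))n^2}$ games on $n$ players, so the listing cannot be made much faster. But this does not show that listing is necessary. A solution consists of only $n+1$ numbers, a given game can be evaluated in time $2^{O(n)}$, and integer programs in $n$ variables can be solved in time $2^{O(n\log n)}$ up to polynomial factors. One might well hope for a similar bound here. At the end of \cite{KKZ}, the authors note that the decision problem lies in $\mathsf{NP}^{\#\mathsf{P}}=\NPPP$, and leave its hardness and approximability open.

In this paper we show that both upper bounds of \cite{KKZ} are the right ones.

\subsection{Contributions}

All of the following results use the Euclidean error of \cite{KKZ}, and leave the quota and the weights unrestricted. They hold for the normalized Banzhaf index, the raw Banzhaf index, and the Shapley-Shubik index.

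\begin{itemize}
\item Deciding whether some game comes within a given distance of the target is $\NPPP$-complete under polynomial time many-one reductions (Theorem~\ref{thm:complete}). So even an oracle that computes power indices does not make the problem polynomial, unless $\mathsf{P}^{\mathsf{PP}}=\NPPP$.
\item A 3-CNF formula with $M$ clauses reduces to an instance with only $O(\sqrt{M\log M})$ players (Theorem~\ref{thm:sat}). Under the weak exponential time hypothesis (Definition~\ref{def:weth}), this excludes running time $2^{O(n^{2-\delta})}$ for every $\delta>0$. We regard this as the main result.
\item Under the same hypothesis, the optimum cannot be approximated to within an additive $\epsilon$ in time $\poly(n,1/\epsilon)$, or even in time $\poly(n)\,2^{O(\log^{2-\delta}(1/\epsilon))}$ (Corollary~\ref{cor:time}).
\end{itemize}

\subsection{Related work}

Apart from enumeration, the main exact method is the integer programming approach of Kurz \cite{Kurz}; see \cite{KurzSurvey} for a survey. Alon and Edelman \cite{AE} show that certain targets, with their power concentrated on few players, are far from every Banzhaf index. Our construction also exploits an empty region that is caused by a few powerful players, but we need to locate its boundary with exponential precision.

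Approximation algorithms are given by O'Donnell and Servedio \cite{OS} and De et al.\ \cite{DDFS} for the Chow parameters (essentially the raw Banzhaf index), and by De, Diakonikolas and Servedio \cite{DDS} for the Shapley-Shubik index. Their guarantees apply when some game matches the target well compared with the requested accuracy. They do not give error $\OPT+\epsilon$ for arbitrary targets.

The work closest to ours is by Diakonikolas and Pavlou \cite{DP}. They consider semivalues, which include the raw Banzhaf and Shapley-Shubik indices, but not the normalized Banzhaf index. They prove that meeting a target exactly, with a threshold that is part of the input, is not in the polynomial hierarchy unless the hierarchy collapses. Their proof builds on the result of Gopalan, Nisan and Roughgarden \cite{GNR} that linear optimization over the polytope of Chow parameters is $\#\mathsf{P}$-hard. The hardness in these papers comes from counting coalitions, which takes time $2^{O(n)}$, so it cannot explain a quadratic exponent. We take from them the polytope point of view. From \cite{DP} we also take the device of pairing a semivalue with a vector whose entries are made to sum to zero by two extra coordinates.

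Kaczmarek and Rothe \cite{KR} prove $\NPPP$-completeness for a different problem, that of changing the power of one player by adding players from a given list. Our use of a routing network to give a formula a regular structure is a standard idea from the theory of probabilistically checkable proofs; see for example \cite{PS}.

\subsection{Outline}

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:problem} states the problem and the results. In Section~\ref{sec:ineq} we derive an inequality that holds for all weighted voting games. In Section~\ref{sec:pairsum} we introduce an intermediate problem and prove it hard. Section~\ref{sec:reduction} reduces this problem to voting game design, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $\one$ for the all-ones vector, $z_+$ for $\max\{z,0\}$, and $w(S)$ for $\sum_{i\in S}w_i$. Logarithms are binary.

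\begin{definition}[Game, weighted voting game]
A \emph{game} on a set $N$ of $n$ players is a function $v:2^N\to\{0,1\}$ with $v(\emptyset)=0$ and $v(N)=1$. It is a \emph{weighted voting game} if there are weights $w_i\ge0$ and a quota $q$ such that $v(S)=1$ exactly when $w(S)\ge q$.
\end{definition}

\begin{definition}[Power indices]
For coefficients $\pi_0,\dots,\pi_{n-1}$, let
\[
\psi_i(v)=\sum_{S\subseteq N\setminus\{i\}}\pi_{|S|}\bigl(v(S\cup\{i\})-v(S)\bigr).
\]
The choice $\pi_k=2^{1-n}$ gives the \emph{raw Banzhaf index} $\eta$, scaled to be a probability. The choice $\pi_k=k!(n-1-k)!/n!$ gives the \emph{Shapley-Shubik index} $\varphi$. The \emph{normalized Banzhaf index} is $\beta=\eta/\ip{\one}{\eta}$.
\end{definition}

Throughout, $\Psi$ is one of $\beta,\eta,\varphi$. We let $\psi=\eta$ in the first two cases and $\psi=\varphi$ in the third. Put $c_k=\pi_{k-1}+\pi_k$ for $1\le k\le n-1$, so that
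\begin{equation}\label{eq:ck}
c_k=2^{2-n}\ \text{ for }\eta,\qquad c_k=\frac{1}{(n-1)\binom{n-2}{k-1}}\ \text{ for }\varphi .
\end{equation}
Changing $v(S)$ from $0$ to $1$ adds the vector $c_{|S|}\one_S-\pi_{|S|}\one$ to $\psi(v)$. Consequently,
\begin{equation}\label{eq:pairing}
\ip{y}{\psi(v)}=\sum_{\emptyset\ne S\ne N}c_{|S|}\,v(S)\,y(S)\qquad\text{whenever }y(N)=0 .
\end{equation}
We use two further standard facts. In a weighted voting game, $w_i\ge w_j$ implies $\psi_i\ge\psi_j$. Also, the dual game $S\mapsto1-v(N\setminus S)$ has the same indices as $v$.

\begin{definition}[Weak exponential time hypothesis]\label{def:weth}
The \emph{weak exponential time hypothesis} states that there is no $\delta>0$ such that satisfiability of 3-CNF formulas with $M$ clauses can be decided in time $2^{O(M^{1-\delta})}$.
\end{definition}

See \cite{SH} for a discussion of this assumption. We do not use the original exponential time hypothesis, which has recently been reported to be false.

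\section{The problem statement}\label{sec:problem}

\begin{definition}[$\Psi$-design]
A \emph{target} is a nonnegative vector $p\in\mathbb{Q}^n$, with sum $1$ if $\Psi\in\{\beta,\varphi\}$. Let $\OPT(p)$ be the minimum of the \emph{error} $\|\Psi(v)-p\|$ over all weighted voting games $v$ on $n$ players. In the \emph{$\Psi$-design problem} we are given $p$ and a rational $\rho$, and must decide whether $\OPT(p)\le\rho$.
\end{definition}

The enumeration algorithm of \cite{KKZ} finds an optimal game in time $2^{n^2+O(n)}$. Here and in Corollary~\ref{cor:time}, we suppress factors polynomial in the input length. The following results hold for each $\Psi\in\{\beta,\eta,\varphi\}$.

\begin{theorem}\label{thm:complete}
The $\Psi$-design problem is $\NPPP$-complete under polynomial time many-one reductions.
\end{theorem}

\begin{theorem}\label{thm:sat}
Given a 3-CNF formula with $M$ clauses, one can compute in time $2^{O(\sqrt{M\log M})}$ a target $p$ for $n=O(\sqrt{M\log M})$ players and positive rationals $\rho,\epsilon$, all numbers having $O(n)$ bits, such that $\OPT(p)\le\rho-\epsilon$ if the formula is satisfiable, and $\OPT(p)\ge\rho+\epsilon$ otherwise.
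\end{theorem}

\begin{corollary}\label{cor:time}
Assume the weak exponential time hypothesis, and let $0<\delta<1$. Then $\Psi$-design cannot be solved in time $2^{O(n^{2-\delta})}$. Moreover, no algorithm finds a weighted voting game of error at most $\OPT(p)+\epsilon$ in time $2^{O((n+\log(1/\epsilon))^{2-\delta})}$.
\end{corollary}

\begin{proof}
Run the algorithm on the instance of Theorem~\ref{thm:sat}, where $\log(1/\epsilon)=O(n)$. If it returns a game, compute the error of that game by going through all $2^n$ coalitions, and compare it with $\rho$. This decides the formula in time $2^{O((M\log M)^{1-\delta/2})}$.
\end{proof}

\section{An inequality for all weighted voting games}\label{sec:ineq}

A reduction has to control every game, with every quota, and not only the games that it intends. In this section we do so by comparing an arbitrary game with one that has a veto player.

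Fix two players $\pa,\pb$, and let $N_0=N\setminus\{\pa,\pb\}$. A \emph{form} is a function $L(X)=w(X)-\theta$ on the subsets of $N_0$, with real coefficients. We put $|L|=|\theta|+\sum_i|w_i|$, and write $[L>0]$ for the indicator function of the sets on which $L$ is positive. A vector $t$ indexed by some of the players in $N_0$ is identified with its extension by zeros, and with the form $X\mapsto t(X)$.

\begin{definition}[Veto extension]
For $h:2^{N_0}\to\{0,1\}$, the game $v_h$ is given by
\[
v_h(X)=v_h(X\cup\{\pb\})=0,\quad v_h(X\cup\{\pa\})=h(X),\quad v_h(X\cup\{\pa,\pb\})=1
\]
for $X\subseteq N_0$.
\end{definition}

Suppose that $L$ has nonnegative weights, has $\theta>0$, and never vanishes. Then $v_{[L>0]}$ is a weighted voting game: take $w_\pb=\theta$, $w_\pa=w(N_0)+1$ and $q=w_\pa+\theta$. Note also that for every game $v$, with $X\subseteq N_0$ uniformly random,
\begin{equation}\label{eq:ab}
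\eta_\pa(v)+\eta_\pb(v)=\mathbf{E}\bigl[v(X\cup\{\pa,\pb\})-v(X)\bigr].
\end{equation}
For a veto extension, this equals $1$.

For the rest of the section, fix a number $c_*>0$ and a \emph{reference function} $g:2^{N_0}\to\{0,1\}$ such that $\psi(v_g)$ has positive entries. Let $\Sigma=\ip{\one}{\eta(v_g)}\in[1,n]$ if $\Psi=\beta$, and $\Sigma=1$ otherwise. Write $c(X)=c_{|X|+1}$.

\begin{definition}[Displacement, loss, normal vector]
The \emph{displacement} of a game $v$ and the \emph{loss} of a form $L$ are
\[
\Delta(v)=\frac{\Sigma}{c_*}\bigl(\Psi(v)-\Psi(v_g)\bigr),\qquad
\loss(L)=\sum_{X\subseteq N_0}\frac{c(X)}{c_*}\bigl(L(X)_+-g(X)L(X)\bigr).
\]
Let $y_0(L)\in\mathbb{R}^N$ have entry $-\theta$ at $\pa$, entry $\theta-w(N_0)$ at $\pb$, and entry $w_i$ at $i\in N_0$. Let
\[
\hat y(L)=y_0(L)-\ip{y_0(L)}{\eta(v_g)}\,\one_{\{\pa,\pb\}} .
\]
The \emph{normal vector} $y(L)$ is $y_0(L)$ if $\Psi=\varphi$, it is $\hat y(L)$ if $\Psi=\eta$, and it is the orthogonal projection of $\hat y(L)$ on $\one^\perp$ if $\Psi=\beta$.
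\end{definition}

The loss is a weighted sum of $|L(X)|$ over the sets where $[L>0]$ and $g$ disagree. Since $y_0(L)$ sums to zero, (\ref{eq:pairing}) gives
\begin{equation}\label{eq:lossid}
\ip{y_0(L)}{\psi(v_{[L>0]})-\psi(v_g)}=c_*\loss(L).
\end{equation}

\begin{lemma}\label{lem:normal}
\mbox{}
\begin{enumerate}
\item[(i)] The map $y$ is linear, and $\|y(L)\|\le5|L|$.
\item[(ii)] Let $g$ be invariant under permutations of $F\subseteq N_0$, and let $t\in\mathbb{R}^F$. Then $\|y(t)\|^2\le\|t\|^2+5\,t(F)^2$. If $t(F)=0$, then $y(t)=t$.
\item[(iii)] Let $v=v_{[L>0]}$ be weighted, and let $d=(\psi(v)-\psi(v_g))/c_*$. Put $\chi=\ip{\one}{d}$ if $\Psi=\beta$, and $\chi=0$ otherwise. Then
\[
\Delta(v)=\frac{d-\chi\Psi(v_g)}{1+c_*\chi/\Sigma},\qquad
\ip{y(L)}{\Delta(v)}=\frac{\loss(L)}{1+c_*\chi/\Sigma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $y_0(L)$ have absolute sum at most $2|L|$, and those of $\psi(v_g)$ lie in $(0,1]$ in the Banzhaf cases. This gives (i). In (ii), $y_0(t)$ has entries $0$ and $-t(F)$ at $\pa$ and $\pb$. In the Banzhaf cases, symmetry gives $\ip{y_0(t)}{\eta(v_g)}=t(F)(\eta_j(v_g)-\eta_\pb(v_g))$ for any $j\in F$. This is at most $|t(F)|$ in absolute value, and both claims follow.

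The first formula of (iii) is a direct calculation. The second follows from (\ref{eq:lossid}). In the Banzhaf cases one also uses $d_\pa+d_\pb=0$ and $\ip{\hat y(L)}{\eta(v_g)}=0$, both due to (\ref{eq:ab}), and for $\beta$ one uses $\Delta(v)\perp\one$.
\end{proof}

\begin{theorem}\label{thm:ineq}
For every weighted voting game $v$ there is a nonzero form $L$ with
\[
\ip{y(L)}{\Delta(v)}\ \ge\ \bigl(1-2c_*\|\Delta(v)\|\bigr)\loss(L).
\]
\end{theorem}

\begin{proof}
Represent $v$ so that no coalition has weight exactly $q$. The dual game has the same weights and quota $w(N)-q$, so we may assume that $2q\ge w(N)$. Let $L(X)=w(X)-\theta$ with $\theta=q-w_\pa$. This form never vanishes. Put $h=[L>0]$ and $y_0=y_0(L)$, and expand $\ip{y_0}{\psi(v)-\psi(v_h)}$ by (\ref{eq:pairing}). Apart from the factor $c_{|S|}$, the terms are as follows.
\begin{itemize}
\item For $S=X$, the term is $v(X)w(X)\ge0$.
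\item For $S=X\cup\{\pa\}$, it is $0$.
\item For $S=X\cup\{\pb\}$, it is $v(S)(w(X)+\theta-w(N_0))$. If $S$ wins, then $w(X)\ge q-w_\pb$, so the term is at least $2q-w(N)\ge0$.
\item For $S=X\cup\{\pa,\pb\}$, it is $(1-v(S))\,w(N_0\setminus X)\ge0$.
\end{itemize}
Together with (\ref{eq:lossid}), this proves the theorem for $\varphi$.

For the Banzhaf indices, the sums are expectations over a uniform $X$. Let $\mu=\Pr[v(X)=1]+\Pr[v(X\cup\{\pa,\pb\})=0]$, so that $\eta_\pa(v)+\eta_\pb(v)=1-\mu$. By monotonicity, each player of $N_0$ is in at least half of the sets $X$ with $v(X)=1$, and is absent from at least half of those with $v(X\cup\{\pa,\pb\})=0$. The terms of the first and fourth kind therefore add up to at least $\mu\,w(N_0)/2$. Moreover,
\[
\ip{y_0}{\eta(v_h)}=\mathbf{E}[L(X)_+]-w(N_0)/2\ge-w(N_0)/2 .
\]
Hence $\ip{y_0}{\eta(v)}\ge(1-\mu)\ip{y_0}{\eta(v_h)}$, and (\ref{eq:lossid}) gives
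\[
\ip{\hat y(L)}{\eta(v)}\ge\bigl(\eta_\pa(v)+\eta_\pb(v)\bigr)\,c_*\loss(L).
\]
This inequality is homogeneous in $\eta(v)$, so it holds for $\beta(v)$ as well. Now use $\ip{\hat y(L)}{\eta(v_g)}=0$ and $\Sigma\cdot(\Psi_\pa(v)+\Psi_\pb(v))=1+c_*(\Delta_\pa(v)+\Delta_\pb(v))$.
\end{proof}

\section{The pair-sum problem}\label{sec:pairsum}

Our intermediate problem has $O(s)$ unknowns of $O(s)$ bits each. Later, each unknown will be stored in the weight of a single player.

Circuits have Boolean gates of fan-in two. We also allow a \emph{table gate}, which reads at most $s$ wires $\xi_i$ and outputs the binary digits of $\sum_i a_i\xi_i$, for fixed integers $0\le a_i<2^s$.

\begin{definition}[Pair-sum problem]
An instance of \emph{size} $s$ consists of an integer $m$ with $14\le m\le s$, powers of two $T,\kappa\le2^s$, an integer $0\le\gamma\le m^2\kappa$, and two circuits. Each circuit has at most $s$ gates, at most one of which is a table gate. It reads an integer $z$ with $|z|\le2T$ and a string of $\log\kappa$ bits.

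For $r=1,2$, let $P_r(z)$ be the number of strings that circuit $r$ accepts together with $z$. Put $P_r(z)=0$ for integers $|z|>2T$, and interpolate linearly between consecutive integers. For $x\in[-T,T]^m$, let
\[
\cost(x)=\sum_jP_1(x_j)+\sum_{j<k}P_2(x_j+x_k).
\]
We have a \emph{yes-instance} if $\cost(x)\le\gamma$ for some integral $x\in[-T,T]^m$ with sum zero. We have a \emph{no-instance} if $\cost(x)\ge\gamma+1$ for all real $x\in[-T,T]^m$.
\end{definition}

\begin{proposition}\label{prop:emaj}
Distinguishing yes-instances from no-instances is $\NPPP$-hard, even without table gates.
\end{proposition}

\begin{proof}
The following problem, E-MAJSAT, is $\NPPP$-complete \cite{LGM}: given a formula $\phi(z,\omega)$, is there a $z\in\{0,1\}^k$ for which more than half of the strings $\omega\in\{0,1\}^h$ satisfy $\phi$? We may assume $h\ge1$. Take $m=14$, $T=2^k$, $\kappa=2^h$, $\gamma=14(\kappa/2-1)$ and $P_2=0$. Let $P_1(z)$ count the strings that falsify $\phi(|z|\bmod T,\omega)$. A solution $z$ gives $x=(z,-z,\dots,z,-z)$ of cost at most $\gamma$. If there is no solution, then $P_1\ge\kappa/2$ throughout $[-T,T]$.
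\end{proof}

\begin{proposition}\label{prop:sat}
A 3-CNF formula with $M$ clauses can be mapped in polynomial time to a pair-sum instance of size $O(\sqrt{M\log M})$, which is a yes-instance if the formula is satisfiable and a no-instance otherwise.
\end{proposition}

\begin{proof}
By repeating clauses and literals, assume that $M$ is a large power of two and that each clause has three literals. Let $b\le M$ be a power of two of order $\sqrt{M\log M}$.

\emph{Step 1: from the formula to words.} Use $4M$ bit positions $(i,j)$, where $i\in\{0,1,2,3\}$ gives the two leading address bits. For $i\ge1$, position $(i,j)$ holds the value of the $i$th variable of clause $j$. These values are consistent exactly when the bit vector is invariant under a permutation that cycles through the occurrences of each variable.

By the theorem of Bene\v{s} \cite{Benes}, every permutation of $\{0,1\}^l$ is a product of $2l-1$ layers, which can be found in polynomial time. Each layer exchanges some pairs of addresses that differ only in one fixed bit. For the successive layers, these bits are $l-1,\dots,1,0,1,\dots,l-1$.

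Cut the vector before and after each layer into words of $b$ bits, so that the lowest $\log b$ address bits give the position within a word. We allow the following \emph{relations} between word variables:
\[
u=\text{a constant},\quad u=u',\quad u=\mathsf{nand}(u',u''),\quad u=\mathsf{flip}(u'),\quad u=\mathsf{rot}(u').
\]
Here $\mathsf{nand}$ acts bitwise, and $\mathsf{flip}$ exchanges positions that differ in address bit $0$. The map $\mathsf{rot}$ permutes the positions by rotating their $\log b$ address bits, so that bit $j$ becomes bit $j-1$.

A layer with bit $j\ge\log b$ selects bitwise between two words under a constant mask. During a layer with bit $j<\log b$, we store each word $u$ as $\mathsf{rot}^j(u)$. The layer then selects between the stored word and its $\mathsf{flip}$. As $\mathsf{rot}^{\log b}$ is the identity, moving to the next layer needs at most one $\mathsf{rot}$ relation per word, read in one direction or the other. Thus each layer costs $O(1)$ relations per word. Finally, we equate the first and last vectors, and we check the clauses bitwise, since the three values of a clause occupy the same position in three words. We get an equisatisfiable system with $O(M\log M/b)=O(b)$ word variables and relations.

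\emph{Step 2: from words to sums.} Number the variables and relations together as $1,\dots,m-1$. We may assume $m\ge14$. A \emph{record} for $i$ is a nonnegative integer with three binary fields.
\begin{itemize}
\item The first field holds $4^i$.
\item If $i$ is a variable, the second field holds $i$ and a value for it. Otherwise this field is zero.
\item If $i$ is a relation, the third field holds the numbers of its variables, with values that satisfy it. Otherwise this field is zero.
\end{itemize}
Each field has a spare leading zero, so that adding two records causes no carry between fields. Take $D=2^{O(b)}$ larger than $m$ times every record.

Let $\mathcal{A}_1$ consist of the numbers $D+\text{record}$, and of the \emph{slack values}, which are the integers in $[-mD,-(m-1)D]$. Let $\mathcal{A}_2$ consist of the integers in $[-(m-1)D,-1]$, and of the numbers $2D+z$ for which $z\ge0$ passes two tests. The first is that its first field has no digit $2$ in base $4$. The second is that, if its other two fields are both nonzero, they agree on the value of the variable named in the second field, wherever that variable occurs in the third.

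Both sets are recognized by circuits with $O(b)$ gates. For $\mathcal{A}_1$, the circuit checks that the first field has the form $4^i$, and then one table gate retrieves the $O(b)$-bit description of $i$ from that field.

Suppose that $a_1,\dots,a_m\in\mathcal{A}_1$ have all their pairwise sums in $\mathcal{A}_2$. At most one of them is a slack value, and the others are records for distinct $i$. So every $i$ has a record, and the records together solve the system. Conversely, a solution gives $m-1$ such numbers, and minus their sum is a slack value that completes the list.

Finally, take $\kappa=1$, $\gamma=0$, and a power of two $T\ge4mD$ with $O(b)$ bits. For $|z|\le2T$, let $P_r(z)$ be $0$ if $z\in4\mathcal{A}_r$ and $1$ otherwise. A solution gives $x=4a$, with sum and cost zero. Conversely, let $\cost(x)<1$ for a real $x$. Then $|x_j-4a_j|<1$ and $|x_j+x_k-4a_{jk}|<1$ for some $a_j\in\mathcal{A}_1$ and $a_{jk}\in\mathcal{A}_2$. This forces $a_j+a_k=a_{jk}$, so the formula is satisfiable.
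\end{proof}

\section{From the pair-sum problem to voting game design}\label{sec:reduction}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:reduction}
From a pair-sum instance of size $s$, one can compute a target $p$ for $n=O(s)$ players and positive rationals $\rho,\epsilon$, all numbers having $O(n)$ bits, such that $\OPT(p)\le\rho-\epsilon$ for a yes-instance and $\OPT(p)\ge\rho+\epsilon$ for a no-instance. The computation takes time $2^{O(s)}$, and polynomial time if there are no table gates.
\end{theorem}

\subsection{Preliminary considerations}

We will construct a form $L$, a reference function close to $[L>0]$, and a set $F$ of $m$ \emph{free} players. The sets that lie near the threshold of $L$ come in three amounts. The most numerous ones force every form of small loss to be close to a multiple of $L+t$, for some $t\in\mathbb{R}^F$. A smaller collection makes the loss quadratic in $t$, which places the corresponding power indices almost on a sphere. The smallest collection perturbs the loss by a multiple of the cost function. The target will be the center of the sphere.

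Let $\sigma_0=m^2\kappa T^2$, let $\sigma$ be the least power of two that is at least $2^s\sigma_0$, and put
\[
Q=\sigma^6,\qquad W=\sigma^9,\qquad G=\sigma^{12},\qquad \tau=W+2\kappa(m-1)G/Q .
\]
Then $W\le\tau\le2W$. All implicit constants and polynomials are independent of the instance. We will have $n=O(s)$, and we may assume that $s$ exceeds any given constant. So each of the finitely many factors $\poly(n)$ below is at most $2^s$, and $\poly(n)\,\sigma_0\le\sigma$.

We will use the following \emph{digit counting} procedure. Suppose that items have weights $0$ or $\pm2^j$, given in binary, and fall into a constant number of classes. Then we can count in polynomial time the subsets that have a prescribed number of items from each class and whose weight exceeds a given integer. To do so, complement the negative items, and go through the binary positions in increasing order, keeping track of the carry, the class counts, and the outcome of the comparison so far.

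\subsection{Three affine functions}

Let $(i_0,i_1,i_2)=(m-1,1,2)$. For $r=1,2$ and integers $z$, let
\[
N_r(z)=P_r(z+1)+P_r(z-1)+2\bigl(\kappa-P_r(z)\bigr).
\]

\begin{lemma}\label{lem:affine}
One can compute in polynomial time an integer $f=O(s)$ with $f\ge m$, and affine functions $\ell_r:\{0,1\}^{f-i_r}\to\mathbb{Z}$ for $r=0,1,2$ with $O(s)$-bit integer coefficients, such that the following hold.
\begin{enumerate}
\item[(i)] The function $\ell_0$ takes each integer value $z$ with $|z|\le mQT+1$ at exactly $W$ points. The number of these points that have a $1$ in a given coordinate does not depend on $z$, except for one coordinate, where it is $W/2+z$.
\item[(ii)] For $r=1,2$ there is a set $\mathcal{K}_r$, the \emph{core}, outside of which $|\ell_r|>mQT+1$. On the core, $\ell_r$ takes only the values $-Qz$ for integers $-4T\le z<4T$, each of them exactly $G\,N_r(z)$ times.
\item[(iii)] Put $\mathcal{K}_0=\emptyset$. If there are no table gates, then the points outside $\mathcal{K}_r$ with $\ell_r>0$ can be counted in polynomial time, also when one coordinate is prescribed.
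\end{enumerate}
\end{lemma}

\begin{proof}
Each construction uses $O(s)$ variables. We choose $f$ large enough, and add padding variables to reach exactly $f-i_r$.

Let $j\in[0,W)$ and $j'\in[0,2W)$ be integers given by their binary digits. Let $\ell_0$ be $j'-j-W/2$, minus $4W$ times the sum of the padding variables. For $|z|\le W/2$, the equation $\ell_0=z$ forces the padding to be zero, and has one solution $j'=j+W/2+z$ for each $j$. Both $j$ and $j'\bmod W$ then range uniformly over $[0,W)$, and the leading digit of $j'$ is $1$ in $W/2+z$ cases. This proves (i). Digit counting gives (iii) for $r=0$.

Now let $r\in\{1,2\}$. From a constant number of copies of circuit $r$, build a circuit of size $O(s)$ that reads the digits of $z+4T\in[0,8T)$ and accepts exactly $G\,N_r(z)$ auxiliary strings. Two auxiliary bits choose one of the four summands of $N_r(z)$, another $\log\kappa$ bits are passed to the relevant copy, and $\log G$ bits are ignored. Introduce a variable for each wire. The accepting computations correspond bijectively to the solutions of $O(s)$ clauses with three literals each, together with one linear equation $\Phi_k=0$ for each of the $O(1)$ table gates.

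For each clause $k$, add three variables $\xi_{k0},\xi_{k1},\xi_{k2}$, and put
\[
\Phi_k=1+(\text{number of false literals of clause }k)-\xi_{k0}-2\xi_{k1}-4\xi_{k2}.
\]
The equation $\Phi_k=0$ determines the new variables, and makes $\xi_{k2}=1$ exactly when the clause is violated. List all the $\Phi_k$ in some order, and let $\Phi=\sum_kb_k\Phi_k$ with $b_k=1+\sum_{j<k}b_j\max|\Phi_j|$. Then $b_k=2^{O(s)}$, and $\Phi$ has the sign of the last nonzero $\Phi_k$. Let $V\le f$ be the sum of all $\xi_{k2}$ and all padding variables. Put
\[
\ell_r=2mQT\bigl((f+1)\Phi-V\bigr)-Qz,\qquad \mathcal{K}_r=\{\Phi=V=0\}.
\]
This satisfies (ii).

Outside the core, $\ell_r>0$ means that $\Phi>0$. Suppose that there are no table gates, and split the count according to the last $k$ with $\Phi_k\ne0$. Whatever the values of the wires are, each later clause has exactly one choice for its three new variables, and each earlier clause has eight. So the count only requires going through the variables of clause $k$, the prescribed coordinate, and the clause for which that coordinate was introduced, if any. This proves (iii).
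\end{proof}

\subsection{The players and their weights}

\paragraph{Types and offsets.} There are seven \emph{types} of players, and each such player $i$ has an integer \emph{offset} $o_i$.
\begin{itemize}
\item $F$ has $m$ players and $A$ has $f$ players. Their offsets are $0$.
\item $E_r$, for $r=0,1,2$, has a pair of players for each coordinate $k=1,\dots,f-i_r$ of $\ell_r$. Their offsets are $\Gamma2^k$ and $\Gamma2^k+\ell_{r,k}$, where $\ell_{r,k}$ is the $k$th coefficient of $\ell_r$. They stand for the values $0$ and $1$ of the coordinate. Here $\Gamma$ is $mQT+2$ plus the absolute values of all coefficients and constant terms of $\ell_0,\ell_1,\ell_2$.
\item $U$ has $u$ players with offsets $1,2,\dots,2^{u-1}$, and $u$ players with offset $0$. Here $u$ is least such that $2^{u-1}>1+|o_i|$ for all $i\in E_0\cup E_1\cup E_2$. Every integer in $[0,2^u)$ is the total offset of some $u$ players of $U$.
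\item $Z$ has an even number of players, to be fixed below. Their offsets are $0$.
\end{itemize}
In addition there are ten \emph{selectors}, one for each \emph{mode} of Table~\ref{tab:modes}. The players of $F,A,E_0,E_1,E_2$ are called \emph{heavy}. The players of $U$ and $Z$ and the selectors are called \emph{light}.

\begin{table}[ht]
\centering
\caption{The modes, and the numbers of players that they prescribe ($r=0,1,2$).}\label{tab:modes}
\begin{tabular}{l|l|c|c|c}
mode & heavy players & $U$ & $Z$ & offset of selector\\ \hline\hline
anchor & $f$ of $A$ & $u$ & half & $-2^{u-1}$\\
link & $f-1$ of $A$ & $u$ & half & $-2^{u-1}$\\
pin $r$ & $f-1$ of $A$, one of $E_r$ & $u$ & half & $-2^{u-1}$\\
upper wall & $f-1$ of $A$, one of $F$ & $0$ & half & $QT+1$\\
lower wall & $f-1$ of $A$, one of $F$ & $0$ & half & $-QT$\\
work $r$ & $i_r$ of $F$, $f-i_r$ of $E_r$ & $0$ & all & $\ell_r(0)-\Gamma\sum_{k=1}^{f-i_r}2^k$
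\end{tabular}
\end{table}

\paragraph{Codes.} Let $\nu$ be one more than the number of players of the seven types. Give these players the \emph{codes} $1,\nu,\dots,\nu^6$, according to their type. The code of a selector is $2\nu^7$ minus the total code of the players that its mode prescribes. A set with no selector has total code below $\nu^7$, and a set with two selectors has total code above $2\nu^7$. So a set has total code $2\nu^7$ exactly when it has one selector and the numbers of players prescribed by that selector's mode. Put
\[
\Omega=mQT+2+\sum_i|o_i|,\qquad \bar w_i=\Omega\code(i)+o_i>0,
\]
and let $B=2^K$ be the least power of two that exceeds $\sum_i\bar w_i+(2\nu^7+1)\Omega$.

\paragraph{Weights.} We add a block $C$ and one more player $\star$, all with code and offset $0$. This completes $N_0$. For each $k=0,\dots,K$, the block has four \emph{digit players} of level $k$, with weight $B+2^k$. It also has a number of \emph{plain players} of weight $B$, to be fixed below. Let $2R$ be the total weight of $C$. A light player has weight $\bar w_i$, a heavy player has weight $2R+\bar w_i$, and $\star$ has weight $(2f-1)R$.

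From now on, $w$ denotes these weights, and $L(X)=w(X)-\theta$ with $\theta=2fR+2\nu^7\Omega+\frac12$. If $X$ has $j$ heavy players, then
\begin{equation}\label{eq:L}
L(X)=\bigl[2R(j-f)+w(X\cap(C\cup\{\star\}))\bigr]+\Omega\bigl[\code(X)-2\nu^7\bigr]+o(X)-\tfrac12 .
\end{equation}
The weight of $X\cap C$ is $0$, or $2R$, or lies in $[B,2R-B]$. So there are three kinds of sets $X$.
\begin{itemize}
\item A \emph{test set} contains $\star$ and no heavy player.
\item A set is \emph{in a mode} if it avoids $\star$ and both brackets vanish. It then has the composition given in the table. It contains all of $C$ in the link mode, and none of $C$ in the other modes. Here $L(X)=o(X)-\frac12$.
\item Every other set is \emph{remote}. Its first bracket is $0$ or at least $B$ in absolute value. Therefore $|L(X)|>mQT$, and $L(X)$ has the sign of the first nonzero bracket.
\end{itemize}

Consider a set $X$ in work mode $r$. If it has one player from each pair of $E_r$, then it \emph{encodes} a point $\xi$, and $L(X)=\ell_r(\xi)-\frac12$. Otherwise $|L(X)|>mQT$, and the sign is decided by the last pair that contributes zero or two players. We call $X$ a \emph{core set} if it encodes a point of $\mathcal{K}_r$. Since $\sum_{z=-4T}^{4T-1}N_r(z)=16\kappa T$, there are at most $16\sigma_0G$ core sets.

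\paragraph{The reference function.} Let $g(X)=1$ if $L(X)>0$ and $X$ is not a core set, and let $g(X)=0$ otherwise. This function is invariant under permutations of $F$. All sets in the three work modes have $|X|+1=k_*$, where $k_*=f+|Z|+2$. We put $c_*=c_{k_*}$.

\medskip
It remains to fix $|Z|$ and the number of plain players. These affect the weights only through factors $\poly(n)$. So $K=O(s)$, and we can fix $\Lambda=2^{O(s)}$ with
\[
\Lambda\ge\sigma^{20},\qquad \Lambda\ge5|L|,
\]
where the constants in both $O(s)$ do not depend on the two numbers still to be chosen.

\begin{definition}[Large family, admissible pair]
A family of subsets of $N_0$ is \emph{large} if its members have equal size and their values $c(X)$ add up to at least $\Lambda^6c_*$. An \emph{admissible pair} consists of two disjoint sets $Y,Y'$ of light players and players of $C$, with at most $K+3$ members each, that together use at most three digit players of each level.
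\end{definition}

\begin{lemma}\label{lem:large}
There are constants $\alpha_1,\alpha_2$ such that, with $|Z|=\alpha_1s$ and with $\alpha_2s$ plain players, we have $c_*\le\Lambda^{-8}$ and the following hold.
\begin{enumerate}
\item[(i)] If $X$ is in a mode other than a work mode, then replacing $X\cap Z$ by all possible halves of $Z$ gives a large family.
\item[(ii)] For each admissible pair $(Y,Y')$ there is a family of test sets $X$, disjoint from $Y\cup Y'$ and with $L(X\cup Y')=-\frac12$, such that the sets $X\cup Y$ and the sets $X\cup Y'$ form two large families.
\item[(iii)] Every entry of $\psi(v_g)$ is at least $\Lambda^4c_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an even $\alpha_1$ such that $\binom{|Z|}{|Z|/2}\ge\Lambda^6$, and such that $|Z|/2$ is at least the number of players outside $Z\cup C$. We will choose $\alpha_2$ much larger, so that $k_*\le n/2$. In (i), the coalition $X\cup\{\pa\}$ has at most $k_*$ members, except in the link mode, where its complement has at most $k_*$ members. So $c(X)\ge c_*$ by (\ref{eq:ck}), which proves (i).

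For (ii), we take $\star$ together with players of $C$ of total weight $R+2\nu^7\Omega-w(Y')$. Write the remainder of this number modulo $B$ in binary, and take an unused digit player for each of its ones. What is left is the weight of $\alpha_2s/2\pm O(K)$ plain players. Choose these in all possible ways from the $\alpha_2s-O(K)$ available ones. This gives $2^{\alpha_2s-O(s)}$ sets. All $c_k$ are at least $2^{-n}/n$, so in both families the values of $c$ add up to at least $2^{-O(s)}$. The constant here may depend on $\alpha_1$, but not on $\alpha_2$. On the other hand, (\ref{eq:ck}) gives
\[
c_*\le\binom{n-2}{k_*-1}^{-1}\le\Bigl(\frac{k_*-1}{n-2}\Bigr)^{k_*-1}\le\Bigl(\frac{2\alpha_1}{\alpha_2}\Bigr)^{s}.
\]
A large enough $\alpha_2$ therefore gives both (ii) and $c_*\le\Lambda^{-8}$.

For (iii), let $i$ be a player of least weight in $v_{[L>0]}$. This player is light. Applying (ii) to $(\{i\},\emptyset)$ gives a large family of sets $X$ such that $X\cup\{\pa\}$ loses and $X\cup\{\pa,i\}$ wins. As $\pi_k\ge c_k/n$, the index of $i$ is at least $\Lambda^6c_*/n$, and so is the index of every other player. Passing to $v_g$ changes each entry by at most $16\sigma_0Gc_*\le\Lambda c_*$.
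\end{proof}

By (iii), the results of Section~\ref{sec:ineq} apply to $g$.

\subsection{Forms of small loss}

\begin{lemma}\label{lem:rigid}
Let $L'$ be a nonzero form with $\loss(L')\le\Lambda^3|L'|$. Then a positive multiple of $L'$ equals $L+t+\Xi$, where $t\in\mathbb{Z}^F$ satisfies $|t_j|\le QT$ for all $j$, and $\Xi$ is a form with $|\Xi|\le\poly(n)$.
\end{lemma}

\begin{proof}
Let $w'$ be the weights of $L'$, and let $\zeta=\loss(L')/\Lambda^6$. By the definition of the loss, the average of $L'$ over a large family is at least $-\zeta$ if $g=1$ on the family, and at most $\zeta$ if $g=0$ on it. So Lemma~\ref{lem:large}(ii) gives, for every admissible pair,
\begin{equation}\label{eq:order}
w(Y)>w(Y')\quad\Longrightarrow\quad w'(Y)\ge w'(Y')-2\zeta .
\end{equation}

\emph{Step 1: the block $C$.} Let $D_k$ be the set of differences $w'_i-w'_j$, where $i$ is a digit player of level $k$ and $j$ is plain. From (\ref{eq:order}) we get $\min D_0\ge-2\zeta$ and $\min D_1\ge\max D_0-2\zeta$. Put $e=\max D_0+2\zeta\ge0$.

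Suppose that an admissible pair has $w(Y)=w(Y')$, has at most $K+2$ players on each side, and uses at most two digit players of each level. Add an unused digit player of level $0$ to one side, and an unused plain player to the other. Applying (\ref{eq:order}) in both directions gives
\begin{equation}\label{eq:equal}
|w'(Y)-w'(Y')|\le e .
\end{equation}
In particular, the $w'$-weights of two players of $C$ with equal $w$-weight differ by at most $e$.

Fix a plain player $j_0$ and one digit player of each level. Let $d_k\in D_k$ be the corresponding differences, and put $\lambda=d_K/B$. Comparing the level $k+1$ player and $j_0$ with two players of level $k$ gives $|d_{k+1}-2d_k|\le2e$. By downward induction, $|d_k-\lambda2^k|\le2e$ for all $k$. Comparing the level $K$ player with two plain players gives $|w'_{j_0}-\lambda B|\le2e$. Hence $|w'_i-\lambda w_i|\le5e$ for all $i\in C$.

To bound $e$, let $Y$ consist of the fixed level $3$ player and two plain players other than $j_0$, and let $Y'$ consist of three players of level $1$. Their weights are $3B+8$ and $3B+6$. So (\ref{eq:order}) gives
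\[
d_3\ge3\min D_1-2\zeta\ge3e-14\zeta .
\]
Since $d_3\le8\lambda+2e$, we obtain $e\le8\lambda+14\zeta$. In particular, $\lambda\ge-2\zeta$.

\emph{Step 2: the light players.} Call a number \emph{small} if its absolute value is at most $\poly(n)(|\lambda|+\zeta)$, and let $L''=L'-\lambda L$. By Step 1, the coefficients of $L''$ on $C$ are small. A light player $i$ has weight less than $B$. If this weight has $j$ binary ones, then $i$ together with $j$ plain players weighs the same as $j$ digit players of distinct levels. By (\ref{eq:equal}), the coefficient of $i$ in $L''$ is small too.

\emph{Step 3: the other players.} Apply Lemma~\ref{lem:large}(ii) to a digit player of level $0$ and a plain player. This gives large families of test sets on which $L=\frac12$ and $L=-\frac12$, respectively. On all of these sets, $L''$ differs from $L''(\{\star\})$ by a small number. The two bounds on averages thus show that $L''(\{\star\})$ is small.

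Now let $H$ be a set of heavy players as prescribed by the anchor mode, the link mode or a pin mode. By choosing the players of $U$ suitably, we can complete $H$ to sets in that mode with $L=\frac12$ and with $L=-\frac12$. Using Lemma~\ref{lem:large}(i), the same argument shows that $L''(H)$ is small. The choices $H=A$ and $H=A\setminus\{i\}$ show that the coefficients of $L''$ on $A$ are small. It follows that its constant term is small, and then that the coefficient of $\star$ is small. The pin modes show the same for the coefficients on $E_0,E_1,E_2$. In the wall modes, $L=\pm(QT+\frac12)$. They show that each coefficient on $F$ has absolute value at most $|\lambda|QT$ plus a small number.

\emph{Step 4: the scale.} By the above, $|L'|\le\Lambda(|\lambda|+\zeta)$. The assumption on the loss now gives $\zeta\le\Lambda^{-2}(|\lambda|+\zeta)$, and so $\zeta\le|\lambda|/3$. As $L'\ne0$, we have $\lambda\ne0$, and then $\lambda\ge-2\zeta$ forces $\lambda>0$. Divide by $\lambda$, and obtain $t$ by rounding the coefficients of $L''/\lambda$ on $F$ to the nearest integers in $[-QT,QT]$.
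\end{proof}

Next we compute the loss in the directions that remain. Put $\gamma_0=2m(m+1)\kappa T(4T+1)$.

\begin{lemma}\label{lem:free}
Let $t\in\mathbb{Z}^F$ with $|t_j|\le QT$ for all $j$. Put $x=t/Q$ and $h=[L+t>0]$.
\begin{enumerate}
\item[(i)] The functions $h$ and $g$ differ on at most $17\sigma_0\sigma^{15}$ sets, all in work modes.
\item[(ii)] We have
\[
\loss(L+t)\ \ge\ \sigma^{18}\bigl(\cost(x)+\gamma_0\bigr)+\frac{\tau}{2}\bigl(\|t\|^2+5\,t(F)^2\bigr)-O(\sigma^{17}).
\]
\item[(iii)] If $x$ is integral with sum zero, then (ii) holds with equality up to $O(\sigma^{17})$. Moreover, $d=(\psi(v_h)-\psi(v_g))/c_*$ then satisfies $\|d-\tau t\|\le\poly(n)\,\sigma_0G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $t$ only affects sets that meet $F$, and changes their value by at most $mQT$. It does not change the sign on remote sets or in the wall modes. So we only have to consider the sets in work mode $0$ that encode a point, and the core sets.

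\emph{Work mode $0$.} Fix $I=X\cap F$. For each relevant integer $z$, there are $W$ sets on which $L=z-\frac12$. So exactly $W|t(I)|$ sets change sign, all in the direction of the sign of $t(I)$. Their contribution to the loss is
\[
W\bigl(\tfrac12+\tfrac32+\dots+(|t(I)|-\tfrac12)\bigr)=W\,t(I)^2/2 .
\]
Summing over $I=F\setminus\{j\}$, we find at most $m^2WQT\le\sigma_0\sigma^{15}$ changes, which proves (i). The total contribution is
\begin{equation}\label{eq:bulk}
\frac W2\bigl(\|t\|^2+(m-2)\,t(F)^2\bigr).
\end{equation}

\emph{Core sets.} Here $g=0$, so each set contributes $(\ell_r(\xi)+t(I)-\frac12)_+$. Dropping the term $\frac12$ changes the total by at most $8\sigma_0G$. For fixed $I$ with $|I|=r$, the sum then becomes
\[
GQ\sum_{z=-4T}^{4T-1}N_r(z)\,(x(I)-z)_+\;=\;GQ\Bigl(P_r(x(I))+2\kappa\sum_{z\ge-4T}(x(I)-z)_+\Bigr),
\]
because $N_r-2\kappa$ is the second difference of $P_r$. The last sum is the linear interpolation between integers of the convex function $\frac12(x(I)+4T)(x(I)+4T+1)$. It is therefore at least this function, with equality when $x(I)$ is an integer. Summing over all $I$ with one or two members gives at least
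\begin{equation}\label{eq:logic}
GQ\Bigl(\cost(x)+\gamma_0+\kappa(m-1)\|x\|^2+\kappa\,x(F)^2+\kappa m(8T+1)\,x(F)\Bigr),
\end{equation}
with equality for integral $x$.

Add (\ref{eq:bulk}) and (\ref{eq:logic}). We have $GQ=\sigma^{18}$, and the coefficient of $\|t\|^2$ is exactly $\tau/2$. Since $m\ge14$ and $\tau\le2W$, the coefficient of $t(F)^2$ is at least $5\tau/2+W$. The linear term is at least $-\sigma G|t(F)|$, and
\[
W\,t(F)^2-\sigma G|t(F)|\ \ge\ -\sigma^2G^2/(4W)\ \ge\ -\sigma^{17}.
\]
This proves (ii) and the first part of (iii).

Finally, let $t(F)=0$. Each set on which $h$ and $g$ differ contributes $\pm(\one_{X\cup\{\pa\}}-(\pi_{k_*}/c_*)\one)$ to $d$. In work mode $0$, the signed number of changes for $I=F\setminus\{j\}$ is $-Wt_j$, and these numbers add up to zero. So the multiples of $\one$ cancel, and player $j\in F$ receives $-W\sum_{k\ne j}t_k=Wt_j$. By Lemma~\ref{lem:affine}(i), all other players receive $0$, except for one pair of $E_0$, whose entries are at most $m(QT)^2\le\sigma_0G$ in absolute value. The core sets contribute at most $16\sigma_0G$ in absolute value to each entry. The entries of $(\tau-W)t$ are at most $2\kappa mGT\le\sigma_0G$ in absolute value. The bound on $\|d-\tau t\|$ follows.
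\end{proof}

\subsection{The target}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let
\[
p=\Psi(v_g)-\frac{c_*\tau}{\Sigma}\,y(L).
\]
We have $\tau\|y(L)\|\le\Lambda^2$, so $p$ is positive by Lemma~\ref{lem:large}(iii). For $\beta$ and $\varphi$, the entries of $y(L)$ sum to zero, and those of $p$ sum to $1$. Define $\mathcal{E}(v)$ by
\begin{equation}\label{eq:dist}
\Bigl(\frac{\Sigma}{c_*}\Bigr)^2\|\Psi(v)-p\|^2=\|\Delta(v)+\tau y(L)\|^2=\tau^2\|y(L)\|^2+2\tau\,\mathcal{E}(v).
\end{equation}
Completing the square shows that, for every form $J$,
\begin{equation}\label{eq:square}
\mathcal{E}(v)=\ip{y(L+J)}{\Delta(v)}-\frac\tau2\|y(J)\|^2+\frac1{2\tau}\|\Delta(v)-\tau y(J)\|^2 .
\end{equation}

\emph{Yes-instances.} Let $x$ be a solution, and put $t=Qx$. The weights of $L+t$ are positive, so $v=v_{[L+t>0]}$ is a weighted voting game. We use (\ref{eq:square}) with $J=t$, for which $y(t)=t$. In the notation of Lemma~\ref{lem:normal}(iii), Lemma~\ref{lem:free}(iii) gives $\|d-\tau t\|\le\sigma^{13}$ and $|\chi|\le\sqrt n\,\|d-\tau t\|\le\sigma^{13}$. So $|c_*\chi/\Sigma|\le\Lambda^{-7}$, while $\loss(L+t)$ and $\|d\|$ are at most $\Lambda^2$. It follows that
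\[
\|\Delta(v)-\tau t\|=O(\sigma^{13}),\qquad \ip{y(L+t)}{\Delta(v)}=\loss(L+t)+O(1).
\]
The last term of (\ref{eq:square}) is $O(\sigma^{26}/\tau)=O(\sigma^{17})$. By Lemma~\ref{lem:free}(iii),
\[
\mathcal{E}(v)\le\sigma^{18}(\gamma+\gamma_0)+O(\sigma^{17})\le\sigma^{18}\bigl(\gamma+\gamma_0+\tfrac13\bigr).
\]

\emph{No-instances.} Suppose for contradiction that some weighted voting game $v$ has $\mathcal{E}(v)\le\sigma^{18}(\gamma+\gamma_0+\frac23)$. This bound is at most $\Lambda$, so (\ref{eq:dist}) gives $\|\Delta(v)\|\le3\Lambda^2$. Let $L'$ be the form that Theorem~\ref{thm:ineq} provides for $v$. As $c_*\le\Lambda^{-8}$,
\[
\loss(L')\le2\,\|y(L')\|\,\|\Delta(v)\|\le30\Lambda^2|L'|\le\Lambda^3|L'| .
\]
The inequality of Theorem~\ref{thm:ineq} is invariant under positive scaling. By Lemma~\ref{lem:rigid} we may therefore assume that $L'=L+t+\Xi$. Then $|L'|\le\Lambda$ and $\loss(L')\le\Lambda^4$, so
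\[
\ip{y(L')}{\Delta(v)}\ge\loss(L')-1 .
\]
With $h=[L+t>0]$ we have $L'(X)_+\ge h(X)L'(X)$ for all $X$. Hence, by Lemma~\ref{lem:free}(i),
\[
\loss(L')\ge\loss(L+t)+\sum_X\frac{c(X)}{c_*}\bigl(h(X)-g(X)\bigr)\Xi(X)\ge\loss(L+t)-O(\sigma^{16}).
\]
By Lemma~\ref{lem:normal}(i) and (ii),
\[
\|y(t+\Xi)\|^2\le\|y(t)\|^2+\poly(n)\,mQT\le\|t\|^2+5\,t(F)^2+\sigma^7 .
\]
Substitute these three bounds in (\ref{eq:square}) with $J=t+\Xi$, and drop its last term. Lemma~\ref{lem:free}(ii) gives
\[
\mathcal{E}(v)\ge\sigma^{18}\bigl(\cost(t/Q)+\gamma_0\bigr)-O(\sigma^{17})\ge\sigma^{18}(\gamma+\gamma_0+1)-O(\sigma^{17}),
\]
which is a contradiction.

\emph{Precision.} Let $\rho_1<\rho_2$ be the distances that (\ref{eq:dist}) assigns to the two bounds on $\mathcal{E}$. Then $\rho_2^2-\rho_1^2\ge(c_*/\Sigma)^2$ and $\rho_2\le2\Lambda^2c_*/\Sigma$. Since $c_*/\Sigma\ge2^{-n}/n^2$, we get $\rho_2-\rho_1\ge2^{-O(n)}$. Choose a power of two $\epsilon=2^{-O(n)}$ below $(\rho_2-\rho_1)/8$, and an $O(n)$-bit rational $\rho$ within $\epsilon$ of $(\rho_1+\rho_2)/2$. Replace $p$ by a target with $O(n)$-bit entries at distance at most $\epsilon$. The required inequalities then hold.

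\emph{Running time.} Everything is computed in polynomial time from the weights and the vector $\psi(v_g)$. Going through all coalitions gives this vector in time $2^{O(s)}$.

Suppose now that there are no table gates. It suffices to count the sets $X$ of each size with $g(X)=1$, with and without a prescribed player. Fix the selectors in $X$, whether $\star\in X$, and the numbers of members from each type and from $C$. There are polynomially many choices, and they determine the kind of $X$.
\begin{itemize}
\item For remote sets, these data determine $g(X)$.
\item For test sets and for modes other than work modes, fix also the player from $E_r$, if there is one. Then $L(X)$ is a constant plus the powers of two that come from $C$ and $U$, and digit counting applies.
\item In a work mode, the sets that encode a point are counted by Lemma~\ref{lem:affine}(iii). Any other set has $g(X)=1$ exactly when some pair contributes both its players and each later pair contributes one. For each choice of that pair, the count is a product of binomial coefficients and a power of two. \qedhere
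\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:complete} and~\ref{thm:sat}]
Theorem~\ref{thm:sat} follows from Proposition~\ref{prop:sat} and Theorem~\ref{thm:reduction}. The hardness in Theorem~\ref{thm:complete} follows from Proposition~\ref{prop:emaj} and Theorem~\ref{thm:reduction}.

Membership is the observation of \cite{KKZ}. Every weighted voting game has a representation by integers of size $2^{O(n\log n)}$ \cite[Section~9.3]{Muroga}. Guess such a representation, compute the integers $2^{n-1}\eta_i$ or $n!\,\varphi_i$ with a $\#\mathsf{P}$-oracle, and compare the error with $\rho$.
\end{proof}

\section{Conclusions \& future work}\label{sec:concl}

We have shown that optimal weighted voting game design is $\NPPP$-complete for the two standard power indices. Under the weak exponential time hypothesis, we have also shown that the exponent $2$ in the running time $2^{O(n^2)}$ of \cite{KKZ} cannot be lowered. In the worst case, this applies to pruned enumeration, to integer programming, and to any other exact method. The reason is that linearly many weights can each carry linearly many bits of an arbitrary computation.

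Several questions remain. Our proof uses the Euclidean error through (\ref{eq:square}), and we do not know whether the quadratic exponent is also necessary for the $\ell_1$-error used in \cite{Kurz}. The optimal errors in our yes-instances and no-instances have a ratio very close to $1$, so the reduction does not exclude a constant factor approximation. It also needs exponentially small $\epsilon$, which leaves room for additive approximation schemes that are quasi-polynomial in $1/\epsilon$. It would be interesting to know whether time $\poly(n)\,2^{O(\log^2(1/\epsilon))}$ is enough for arbitrary targets, as this would match Corollary~\ref{cor:time}.

\begin{thebibliography}{99}
\bibitem{AE} N.~Alon and P.~H. Edelman. The inverse Banzhaf problem. \emph{Social Choice and Welfare}, 34, 2010.
\bibitem{Benes} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
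\bibitem{DDFS} A.~De, I.~Diakonikolas, V.~Feldman, and R.~A. Servedio. Nearly optimal solutions for the Chow parameters problem and low-weight approximation of halfspaces. \emph{Journal of the ACM}, 61(2), 2014.
\bibitem{DDS} A.~De, I.~Diakonikolas, and R.~A. Servedio. The inverse Shapley value problem. \emph{Games and Economic Behavior}, 105:122--147, 2017.
\bibitem{DP} I.~Diakonikolas and C.~Pavlou. On the complexity of the inverse semivalue problem for weighted voting games. In \emph{Proceedings of AAAI}, 2019. arXiv:1812.11712.
\bibitem{GNR} P.~Gopalan, N.~Nisan, and T.~Roughgarden. Public projects, Boolean functions, and the borders of Border's theorem. In \emph{Proceedings of EC}, 2015.
\bibitem{KR} J.~Kaczmarek and J.~Rothe. Control by adding players to change or maintain the Shapley-Shubik or the Penrose-Banzhaf power index in weighted voting games is complete for $\NPPP$. arXiv:2408.09953, 2024.
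\bibitem{KKZ} B.~de Keijzer, T.~B. Klos, and Y.~Zhang. Solving weighted voting game design problems optimally: Representations, synthesis, and enumeration. arXiv:1204.5213, 2012. See also \emph{Journal of Artificial Intelligence Research}, 50:105--140, 2014.
\bibitem{Kurz} S.~Kurz. On the inverse power index problem. \emph{Optimization}, 61, 2012. arXiv:1211.6353.
\bibitem{KurzSurvey} S.~Kurz. Ready for the design of voting rules? arXiv:1405.0823, 2014.
\bibitem{LGM} M.~L. Littman, J.~Goldsmith, and M.~Mundhenk. The computational complexity of probabilistic planning. \emph{Journal of Artificial Intelligence Research}, 9:1--36, 1998.
\bibitem{SH} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{Muroga} S.~Muroga. \emph{Threshold Logic and Its Applications}. Wiley, 1971.
\bibitem{OS} R.~O'Donnell and R.~A. Servedio. The Chow parameters problem. \emph{SIAM Journal on Computing}, 40(1), 2011.
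\bibitem{PS} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. In \emph{Proceedings of STOC}, 1994.
\end{thebibliography}

\end{document}
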